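# Exponentially many stable states in a dipolar chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information that a mechanical system can hold is limited by the number of its stable equilibria. For a line of rotating bar magnets, these equilibria have been charted numerically in short chains, and domain walls were found among them. Here we treat chains of any length $N$ analytically, keeping the full Coulomb interaction and free ends. We prove that for every spacing, including the point-dipole limit, there is an interval of transverse fields in which walls can be placed at arbitrary well-separated sites. The number of energy minima therefore grows exponentially with $N$, and their barriers do not shrink with $N$. For a small gap $\Delta$ between magnets of half-length $a$, we also find an asymptotically sharp threshold for the dimensionless field, $b_*=a^2/(3\sqrt3\,\Delta^2)$. Below it, down to zero field, there are at least $(3/2)^{N-2}$ linearly stable states. Above it there are exactly $2^N$ equilibria, and only one is stable.

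## I. Introduction

A magnet can serve as a memory when many of its configurations persist under the same external conditions. In racetrack devices these configurations are sequences of domain walls [1], such as the transverse and vortex walls of thin strips [2]. One stable wall is not enough for this purpose. Walls must remain in place in the presence of one another, however long the track is.

Hinged permanent magnets offer a macroscopic setting for this question [3,4]. Concha, Aguayo and Mellado measured the hysteresis of a chain of such rotors and estimated its switching field as $b\sim a^2/(2\Delta^2)$ by a scaling argument [4]. Cisternas et al. [5] then followed the branches of equilibria by numerical continuation for $N\le8$ at selected spacings. They found stable transverse and vortex-like walls, observed them experimentally, and noted that new stable states appear as $N$ increases. Deflated Newton iterations have since been used to search for further equilibria [6]. For point dipoles with on-site anisotropy, Wysin analyzed the uniform states [7] and obtained walls by numerical relaxation and by a nearest-neighbor continuum approximation [8]. To our knowledge, neither the stability of a wall with the untruncated interaction nor the exponential growth of the number of stable states has been proved for the rotor chain.

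Exponential multistability is well understood for weakly coupled bistable units, where it follows by continuation from the uncoupled limit [9,10]. That mechanism is absent here. An isolated rotor in a field has one stable orientation, so the interaction that pulls neighboring walls together must also pin them.

The purpose of this article is to settle both questions. Theorem 1 gives exponentially many minima at every spacing, with no small parameter. Its main idea is to tune the field until the two neighbors of a wall lie exactly on the chain axis. The two strongest bonds of the wall then drop out of the Hessian. Theorem 2 treats small gaps at every field outside a narrow window around $b_*$. The assembly of localized pieces by constrained minimization follows a standard variational idea [11], and the small-gap construction is in the spirit of Refs. [9,10]. No simulations are used.

## II. Model and symmetries

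We use the dumbbell model of Refs. [4,5]. Each dipole carries charges $\pm Q$ at distance $a$ from its hinge. We set $a=1$, so that the hinges are a distance $L=2+\Delta$ apart. Dipole $i$ points along $\mathbf e(\varphi_i)=(\cos\varphi_i,\sin\varphi_i)$, with $\varphi_i$ measured from the chain axis. The field is $B\hat y$, and $b=4\pi a^2B/(\mu_0Q)$. In units of $\mu_0Q^2/(4\pi a)$, the energy is

$$
U=\sum_{i<j}\sum_{\sigma,\tau=\pm1}\frac{\sigma\tau}{|(j-i)L\hat x+\tau\mathbf e(\varphi_j)-\sigma\mathbf e(\varphi_i)|}-2b\sum_i\sin\varphi_i. \tag{1}
$$

The rotors have inertia and viscous damping, so the total mechanical energy never increases. An equilibrium with positive definite Hessian is linearly stable.

Put $t=2/L$, $s=t^2$, $\varepsilon=1-s$ and $h=bL^3/2$. The rescaled energy $E=L^3U/4$ is

$$
E=\sum_{i<j}W_{j-i}(\varphi_i,\varphi_j)-h\sum_i\sin\varphi_i,\qquad W_r=r^{-3}V_{s/r^2}, \tag{2}
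$$

where

$$
V_s(u,v)=\frac{\Phi(t\mathbf D)-\Phi(t\mathbf S)}{s},\qquad \Phi(\mathbf X)=\frac1{|\hat x+\mathbf X|}+\frac1{|\hat x-\mathbf X|}, \tag{3}
$$

with $\mathbf S=[\mathbf e(u)+\mathbf e(v)]/2$ and $\mathbf D=[\mathbf e(u)-\mathbf e(v)]/2$. All spacings are covered by $0<s<1$, and the limit $s=0$ describes point dipoles. We write $V=V_s$, $T=\partial_uV$ and $T_r=\partial_uW_r$. We also use the tails $\zeta_n=\sum_{r\ge n}r^{-3}$, with $\zeta_2=0.20205\ldots$ and $\zeta_3=0.07705\ldots$

### A. Symmetries of the interaction

The pair energy satisfies

$$
V(u,v)=V(v,u)=V(-u,-v)=-V(u+\pi,v).
$$

Thus $E$ is invariant under reversal of the order of the sites, and under the reflection $\kappa:\varphi_i\mapsto\pi-\varphi_i$. Turning every dipole by $\pi$ reverses the field, so we take $b\ge0$.

With $x=u+v$ and $z=u-v$, the Legendre expansion of Eq. (3) is

$$
V=2\sum_{n\ge1}s^{n-1}\Big[\sin^{2n}\tfrac z2\,P_{2n}(\sin\tfrac x2)-\cos^{2n}\tfrac z2\,P_{2n}(\cos\tfrac x2)\Big]. \tag{4}
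$$

Its first term is $-\frac32\cos x-\frac12\cos z$. Both $P_{2n}(\cos\frac x2)$ and $\cos^{2n}\frac z2$ are cosine polynomials of degree $n$ with nonnegative coefficients [12]. The first product in the bracket is the second with $x$ and $z$ shifted by $\pi$. Hence

$$
V=-\langle\cos Jx\cos Kz\rangle=-\langle\cos(j_1u+j_2v)\rangle. \tag{5}
$$

Here $\langle\cdot\rangle$ is a sum over integers $J,K$ with nonnegative weights, even in each index. The frequencies $j_1=J+K$ and $j_2=J-K$ are odd. Order $n$ has total weight $2s^{n-1}$ and satisfies $|j_1|+|j_2|\le2n$.

Expanding Eq. (4) at the origin gives the following coefficients of $s^{n-1}$, where $\lambda=2n(2n+1)$.

| | $\langle J^2\rangle$ | $\langle K^2\rangle$ | $\langle J^4\rangle$ | $\langle J^2K^2\rangle$ | $\langle K^4\rangle$ |
|---|---|---|---|---|---|
| $n=1$ | $3/2$ | $1/2$ | $3/2$ | $0$ | $1/2$ |
| $n\ge2$ | $\lambda/4$ | $n$ | $\lambda(3\lambda-2)/64$ | $n\lambda/8$ | $\le n(3n-1)/2$ |

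In particular $\langle J^2K^2\rangle\le\langle J^4\rangle$ and $\langle K^4\rangle\le\frac12+\langle J^2K^2\rangle$. Summation gives

$$
m:=\langle J^2\rangle=\frac{3+s}{2\varepsilon^3},\qquad k:=\langle K^2\rangle=\frac1{\varepsilon^2}-\frac12,
$$

$$
\langle J^4\rangle=\frac{12+85s+46s^2+s^3}{8\varepsilon^5},\qquad \langle J^2K^2\rangle=\frac{3+8s+s^2}{4\varepsilon^4}-\frac34 .
$$

We denote by $m_r,k_r$ the values of $m,k$ at $s/r^2$.

### B. Stiffness of a bond

The relevant angular scale is $\omega=\varepsilon^2/4$.

**Lemma 1.** The following hold for $0\le s<1$.

(a) If $|u|,|v|,|u-v|\le2\omega$, then $V_{uu}-|V_{uv}|\ge0.7/\varepsilon^2$.

(b) For $0\le u\le\omega$,
$$
\big(\tfrac{11}6m+\tfrac1{20}\big)u\le T(u,u)\le m\sin2u,\qquad 0\le T(u,-u)\le2ku .
$$
For $0<|v|<\pi$ we have $0\le T(0,v)/v\le m-k$. The number $g=T(0,\pi/2)$ satisfies $1\le g\le1+\frac54s$.

(c) Let $r\ge2$ and $W=W_r$. Then $r^3\varepsilon^2(|W_{uu}|+|W_{uv}|)$ is at most $3$ everywhere, and at most $3|v|$ when $u=\pi/2$. When $v=\pi/2$, we have $r^3\varepsilon^2|W_{uu}|\le7|u|$. Finally, $\frac23m_r$, $2k_r$ and $m_r-k_r$ are at most $1/\varepsilon^2$.

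Since $\omega$ decreases with $s$, parts (a) and (b) can also be applied to $V_{s/r^2}$ on the same range of angles.

*Proof.* (a) We have $V_{uu}+V_{uv}=2(V_{xx}+V_{xz})$ and $V_{uu}-V_{uv}=2(V_{zz}+V_{xz})$. In Eq. (5), use $\cos A\cos B\ge1-(A^2+B^2)/2$ and $|\sin A\sin B|\le|AB|$. Since $|x|+|z|\le\varepsilon^2$ and $|z|\le\varepsilon^2/2$, this gives

$$
V_{uu}+V_{uv}\ge A_+:=2m-\varepsilon^4\langle J^4\rangle,\qquad V_{uu}-V_{uv}\ge A_-:=2k-\varepsilon^4\big(\tfrac18+\langle J^2K^2\rangle\big).
$$

With $\varepsilon^{-2}\ge1+2s+3s^2+4s^3$ we find

$$
\varepsilon(A_+-0.7\varepsilon^{-2})\ge(0.8-5.2s+11.55s^2)+14s(s-\tfrac14)^2,
$$
$$
A_--0.7\varepsilon^{-2}\ge0.175-1.9s+7.4s^2 .
$$

Both quadratics have negative discriminant.

(b) We have $T(u,u)=\langle J\sin2Ju\rangle$. The upper bound follows from $|\sin Jx|\le|J\sin x|$. The lower bound follows from $T(u,u)\ge2mu-\frac1{12}\varepsilon^4\langle J^4\rangle u$ and $A_+\ge0.7$. Likewise $T(u,-u)=\langle K\sin2Ku\rangle\le2ku$, and this function is increasing by (a).

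Direct differentiation gives

$$
T(0,v)=\frac{\sin v}4\sum_{\sigma,\tau=\pm1}\Big|1-\frac{\sigma t}2+\frac{\tau t}2e^{iv}\Big|^{-3}.
$$

The sum over $\tau$ is a positive combination of the Gegenbauer polynomials $C^{3/2}_{2n}(\cos v)$, which are largest at $v=0$ [12]. As $V_{uv}(0,0)=m-k$, the bound on $T(0,v)$ follows. At $v=\pi/2$,

$$
g=\frac12\sum_\pm\Big(1\pm t+\frac s2\Big)^{-3/2}=\frac{\sqrt{2+s+2R}\,(2+s-R)}{2R^3},\qquad R=\sqrt{1+s^2/4}.
$$

From $1\le R\le1+s/8$ we obtain $1\le g\le(1+s)\sqrt{1+s/4}\le1+\frac54s$.

(c) Compare order by order with $\varepsilon^{-2}=\sum ns^{n-1}$. Order $n=1$ is immediate. Order $n\ge2$ carries the extra factor $r^{2-2n}\le4^{1-n}$, and its odd frequencies satisfy $|j_1|\le|j_1j_2|\le3\cdot4^{n-2}$. Therefore

$$
2\cdot4^{1-n}|j_1j_2|(|j_1|+|j_2|)\le3n,\qquad 2\cdot4^{1-n}|j_1|^3\le2\cdot4^{1-n}(2n-1)^3\le7n .
$$

Together with $|\cos(j_1\pi/2+j_2v)|\le|j_2v|$ and its counterpart at $v=\pi/2$, these give the derivative bounds. The last three bounds follow from the table. ∎

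### C. Canted states of the linear array

Let $0\le\bar u\le\omega$ and $c_r=T_r(\bar u,\bar u)/\cos\bar u$. The uniform states $\varphi_i=\bar u$ and $\varphi_i=\pi-\bar u$ are equilibria of the infinite chain at the field

$$
h(\bar u)=2\sum_{r\ge1}c_r\le4\zeta(3)\,m\,\bar u . \tag{6}
$$

We share the field among the bonds by defining

$$
F_r(u,v)=W_r(u,v)-W_r(\bar u,\bar u)-c_r(\sin u+\sin v-2\sin\bar u).
$$

The canted states then minimize every bond separately. This will control the free ends of the chain.

**Lemma 2.** $F_r\ge0$, with equality only at $(\bar u,\bar u)$ and $(\pi-\bar u,\pi-\bar u)$.

*Proof.* It suffices to treat $r=1$, since $s$ can be replaced by $s/r^2$. Put $y=(\sin u+\sin v)/2$ and $\mathcal V(y)=V(\arcsin y,\arcsin y)$. The claim is that $V$ lies above the tangent line of $\mathcal V$ at $\bar y=\sin\bar u$, whose slope is $2c_1\ge0$. By symmetry we may take $y\ge0$. For $s=0$ we have $\mathcal V=3y^2-2$ and $V\ge\mathcal V+|\mathbf D|^2$, which proves the claim. Assume $s>0$.

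With $q=|\mathbf X|^2$ and $\Pi=\sqrt{(1-q)^2+4X_y^2}$, one has at fixed $X_y$

$$
\Phi=\frac{\sqrt{2(1+q+\Pi)}}{\Pi},\qquad \partial_q\Phi=\frac{1+(1-q)/\Pi+2(1-q^2)/\Pi^2}{\Pi\sqrt{2(1+q+\Pi)}} .
$$

Convexity gives $\Phi(t\mathbf D)\ge2(1+s|\mathbf D|^2)^{-1/2}\ge2-s|\mathbf D|^2$. Since $|\mathbf D|^2=1-|\mathbf S|^2$,

$$
V-\mathcal V(y)\ge\frac1s\int_{s|\mathbf S|^2}^s(\partial_q\Phi-1)\,dq,\qquad X_y=ty. \tag{7}
$$

Moreover $\mathcal V=[2-\Psi(p)]/s$, where

$$
\Psi(p)=\sqrt{Ap^2+2p},\qquad A=2(1+s),\qquad p=(\varepsilon^2+4sy^2)^{-1/2}.
$$

The function $\Psi$ is increasing and concave. The function $p(y)$ is strictly concave below $y_1=\varepsilon/\sqrt{8s}$ and convex above it. Note that $\bar y<y_1$.

Suppose first that $y\le y_1$. Then $\Pi\le\frac54(1-q)$ in Eq. (7), so $\partial_q\Phi\ge3.08/2.66>1$. Thus $V\ge\mathcal V$, with equality only for $u=v$. On this range $\mathcal V$ is strictly convex, and the claim follows.

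Suppose now that $y_1<y\le1$, which requires $s>1/10$. From $\Pi\le1+q$ we get

$$
\partial_q\Phi\ge(2-q)(1+q)^{-5/2}\ge1-q .
$$

The last inequality holds because the ratio of its right side to its left side peaks at $q=(17-\sqrt{129})/10$, where it is below $0.93$. Hence $V\ge\mathcal V-s/2$.

We have $\mathcal V(0)=-2/\varepsilon$ and $2c_1\le4m\omega=(3+s)/(2\varepsilon)$. The tangent line is therefore at most

$$
\Lambda(y)=-\frac2\varepsilon+\frac{3+s}{2\varepsilon}\,y .
$$

Replacing $\Psi$ by its tangent at $p(y_1)$ yields a concave function $\tilde{\mathcal V}\le\mathcal V$ on $[y_1,1]$. It remains to check $\tilde{\mathcal V}-s/2>\Lambda$ at the two endpoints.

At $y=1$, the tangent of $\Psi$ lies below the asymptote $\sqrt A\,p+1/\sqrt A=3/\sqrt A$. Thus $\tilde{\mathcal V}(1)\ge(2-3/\sqrt A)/s$. This is nonnegative for $s\ge1/8$ and exceeds $-0.23$ for $1/10<s<1/8$. Since $\Lambda(1)=-1/2$, the inequality holds.

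At $y=y_1$,

$$
s\varepsilon[\mathcal V(y_1)-\mathcal V(0)]=2-2\sqrt{\frac{2+(\sqrt{3/2}-1)\varepsilon}3}\ge0.275+0.09s,
$$

whereas

$$
s\varepsilon\Big[\Lambda(y_1)-\mathcal V(0)+\frac s2\Big]=\frac{3t-2t^3-t^5}{\sqrt{32}}+\frac{s^2\varepsilon}2\le0.23+\frac s8 .
$$

Here we used $3t-2t^3-t^5<1.3$. The first bound exceeds the second for all $s\le1$. ∎

## III. Stable domain walls at every spacing

We call a dipole *transverse* if it is within $\pi/4$ of the field direction, and *axial* if it is within $\pi/4$ of $\pm\hat x$.

**Theorem 1.** For every $0\le s<1$ there are a nonempty open interval $\mathcal I$ of fields $h$, an integer $\ell$, and a number $\gamma>0$ with the following property. Let $h\in\mathcal I$, let $N$ be arbitrary, and choose any nonempty set of sites in $[\ell,N-\ell]$ with mutual distances at least $\ell$. Choose also the direction of the first domain.

Then $E$ has a local minimum in which the chosen dipoles are transverse. The others, apart from the first and last $\ell/4$, are axial and reverse direction exactly at the chosen sites. This minimum lies in a well of configurations with the same pattern, and $E$ is higher by at least $\gamma$ on the boundary of the well.

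Placing walls at multiples of $\ell$ gives at least $2^{\lfloor N/\ell\rfloor}-2$ distinct minima. A trajectory that starts in a well with total energy less than $\gamma$ above the minimum keeps its pattern forever, whatever the damping.

### A. A single wall

We define the *margin* of row $i$ of a matrix $H$ as $H_{ii}-\sum_{j\ne i}|H_{ij}|$. The margin of a sum of matrices is at least the sum of their margins.

**Lemma 3.** There is $\bar u\in(0,\omega)$ such that, at $h_*=h(\bar u)>0.66$, the infinite chain has an equilibrium

$$
\varphi_0=\pi/2,\qquad\varphi_n=u_n,\qquad\varphi_{-n}=\pi-u_n\qquad(n\ge1),
$$

with $u_1=0$, $|u_n-\bar u|\le\omega$ and $u_n\to\bar u$. Every row of its Hessian has margin at least $0.05$.

*Proof.* Fix $\bar u\in[0,\omega]$ and $h=h(\bar u)$. Consider configurations of the stated form for which $\xi_n=u_n-\bar u$ lies in $[-\omega,\omega]$. The torque on site $0$ vanishes by symmetry. The remaining equations are $G_n=0$ for $n\ge1$, where

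$$
G_n=\sum_{j\ge1,\,j\ne n}T_{|n-j|}(u_n,u_j)+T_n(u_n,\tfrac\pi2)-\sum_{j\ge1}T_{n+j}(u_n,-u_j)-h\cos u_n .
$$

We first solve them for $n\ge2$ with $u_1=0$ held fixed. We then choose $\bar u$ so that $G_1=0$.

*Step 1: margins for $n\ge2$.* By Lemma 1(a), each nearest-neighbor bond contributes at least $0.7/\varepsilon^2$. The other bonds to positive sites contribute at least $0.7\zeta_2>0.14$. This outweighs the field term, which by Eq. (6) satisfies

$$
h\sin u_n\ge-h(\omega-\bar u)\ge-\zeta(3)m\omega^2>-0.113 .
$$

By Lemma 1(c), the bonds to sites $j\le0$ cost at most $3\zeta_2/\varepsilon^2$. The margin therefore exceeds $0.79/\varepsilon^2$, and it stays positive if one nearest-neighbor bond is deleted. The same holds for the rows $n\ge2$ of the symmetric matrix $\partial G_n/\partial u_j=H_{nj}-H_{n,-j}$, where $H$ is the Hessian.

*Step 2: solution with $u_1=0$.* At $\xi=0$ and for $n\ge2$, $G_n$ equals $f_n=T_n(\bar u,\pi/2)-e_n$, where

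$$
e_n=\sum_{r\ge n}T_r(\bar u,\bar u)+\sum_{r>n}T_r(\bar u,-\bar u).
$$

By Lemma 1, $n^3T_n(0,\pi/2)$ lies in $[1,1+\frac5{16}s]$, and $n^3T_n(\bar u,\pi/2)$ differs from it by at most $\frac7{32}\varepsilon^2$. The same lemma bounds $e_n$, so that

$$
0\le T_n(\bar u,\tfrac\pi2)\le\frac{21}{16n^3},\qquad0\le e_n\le(3\zeta_n+\zeta_{n+1})\frac{\bar u}{\varepsilon^2}. \tag{8}
$$

Thus $|f_n|\le0.171$.

Hold $\xi_1=-\bar u$. For small $\tau>0$, Step 1 shows that the map $\xi_n\mapsto\xi_n-\tau G_n$ ($n\ge2$) contracts the supremum norm by the factor $1-0.79\tau/\varepsilon^2$. It preserves the box $|\xi_n|\le\omega$, by comparison with $\xi=0$ and because $0.79\,\omega/\varepsilon^2>0.171$. Its unique fixed point depends continuously on $\bar u$. Since $f_n\to0$ and the couplings are summable, taking the upper limit in the same estimate gives $\xi_n\to0$.

The remaining torque is given by

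$$
G_1+h=g+\sum_{j\ge2}\big[T_{j-1}(0,u_j)+T_{j+1}(0,u_j)\big]. \tag{9}
$$

*Step 3: $G_1<0$ at $\bar u=\omega$.* Here $0\le u_j\le2\omega$. The distances $r=1,2$ occur once in Eq. (9), and all others occur twice. Lemma 1(b) gives

$$
G_1\le g-2\omega\Big[\sum_{r=1,2}r^{-3}\big(\tfrac56m_r+k_r+\tfrac1{20}\big)+\sum_{r\ge3}r^{-3}\big(2k_r-\tfrac16m_r\big)\Big].
$$

We have $m_r\ge\frac32$ and $k_r\ge\frac12$ for all $r$, and $m_r<3$ for $r\ge3$. The bracket is therefore at least $\frac56m+k+0.3$, and

$$
G_1\le1+\frac54s-\Big(\frac98+\frac{5s}{6\varepsilon}-\frac{\varepsilon^2}{10}\Big)\le-\Big(\frac1{40}-\frac{13}{60}s+\frac{11}{15}s^2\Big)<0 .
$$

*Step 4: $G_1+h>0.66$ for every $\bar u$.* Since $u_j\ge-\omega$, the terms of Eq. (9) with $r\ge2$ sum to at least $-(\zeta_2+\zeta_3)/4>-0.07$. It suffices to show that $T(0,u_2)\ge-0.266$. This is clear if $u_2\ge0$, so assume $u_2<0$.

Delete the bond $(1,2)$, and let $M$ be the Jacobian of the remaining terms, averaged along the segment from $0$ to $\xi$. For $n\ge2$,

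$$
\sum_{j\ge1}M_{nj}\xi_j=-f_n+\delta_{n2}\big[T(\bar u,\bar u)-T(u_2,0)\big].
$$

Multiply by $\operatorname{sgn}\xi_n$, sum over $2\le n\le n_0$, and let $n_0\to\infty$. The terms with $2\le j\le n_0$ have nonnegative sum, by symmetry and Step 1. Those with $j>n_0$ vanish in the limit, since $\xi_j\to0$ and $M_{nj}=O(|n-j|^{-3})$. As $\xi_2<0$, we obtain

$$
-T(u_2,0)\le\sum_{n\ge2}|f_n|+\bar u\sum_{n\ge2}|M_{n1}|-T(\bar u,\bar u).
$$

By Eq. (8) and Lemma 1,

$$
\sum_{n\ge2}\big(e_n+\bar u|M_{n1}|\big)\le\big[4\zeta(2)-4\zeta(3)+3\zeta_2+3\zeta_3\big]\frac{\bar u}{\varepsilon^2}\le2.61\frac{\bar u}{\varepsilon^2},
$$

while $T(\bar u,\bar u)\ge2.75\,\bar u/\varepsilon^2$. Hence $-T(u_2,0)\le\frac{21}{16}\zeta_2<0.266$. Finally, integrating $|V_{uv}(v,0)|\le V_{uu}(v,0)$ over $u_2\le v\le0$ gives $|T(0,u_2)|\le-T(u_2,0)$.

*Step 5: the tuned field.* At $\bar u=0$ we have $h=0$, so $G_1>0$ by Step 4. By Step 3 and continuity, $G_1$ vanishes at some $\bar u\in(0,\omega)$. There $h>0.66$, again by Step 4.

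All second derivatives of $V$ vanish at $(0,\pi/2)$ and $(\pi,\pi/2)$, because the frequencies in Eq. (5) are odd. The bonds $(0,\pm1)$ therefore do not enter the Hessian. Rows $\pm1$ have margin at least $(0.7-3\zeta_2)/\varepsilon^2>0.09$. By Lemma 1(c) and $|u_n|\le2\omega$, row $0$ has margin at least $h-3\zeta_2>0.05$. The other rows were treated in Step 1. ∎

### B. Many walls in an open chain

*Proof of Theorem 1.* Start at $h=h_*$ and take $\ell=4N_0$ with $N_0$ large. Constants below depend only on $s$. The notation $o(1)$ refers to $N_0\to\infty$, uniformly in $N$ and in the pattern.

Place the wall of Lemma 3 and its image under $\kappa$ alternately at the chosen sites. Give each site the angle prescribed by its nearest wall, except that the first and last $3N_0$ sites take the exact canted value of their domain. Call this configuration $\varphi^0$, and define the well

$$
\mathcal D=\{\varphi:\ |\varphi_i-\varphi_i^0|\le\rho\ \text{ for }N_0<i\le N-N_0\},
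$$

with $\rho<1/4$ to be fixed. The angles in the two end zones are unrestricted. We show that every $\varphi\in\partial\mathcal D$ can be changed at no more than $3N_0$ sites, within $\mathcal D$, so as to lower $E$ by a fixed amount $2\gamma$.

*Constraints far from the ends.* Within distance $N_0/2$ of any constrained site, $\varphi^0$ differs by $o(1)$ from a single wall. The torque on that site is therefore $o(1)$, and its margin is at least $0.05-o(1)$. Derivatives of $W_r$ up to third order are $O(r^{-3})$. We can thus fix $\rho$ so that these margins exceed $0.03$ whenever all angles are within $\rho$ of $\varphi^0$.

Suppose that $\varphi_i-\varphi_i^0=\pm\rho$ at a site farther than $R$ from both end zones. Then

$$
\pm\partial_iE\ge0.03\rho-O(R^{-2})-o(1)\ge0.01\rho,
$$

once $R$ is fixed large enough. Second derivatives are bounded, so moving $\varphi_i$ inward lowers $E$ by a fixed amount.

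*Constraints near an end.* By symmetry we may assume that the first domain has angle $\bar u$, and that $|\varphi_i-\bar u|=\rho$ for some $N_0<i\le2N_0$. Equation (6) gives

$$
E=\text{const}+\sum_{j<j'}F_{j'-j}(\varphi_j,\varphi_{j'})-\sum_j(a_j+a_{N+1-j})\sin\varphi_j,\qquad a_j=\sum_{r\ge j}c_r=O(j^{-2}).
$$

By Lemma 2, $0\le F_r\le Cr^{-3}$. Setting the first $3N_0$ angles equal to $\bar u$ lowers $E$ by at least $\sum_{j<3N_0}F_1(\varphi_j,\varphi_{j+1})-C'$. We are done unless this sum is at most $C'+1$.

In that case let $N_1=\lfloor\sqrt{N_0}\rfloor$. Each of the ranges $[1,N_0]$ and $(2N_0,3N_0]$ contains a window of $N_1$ consecutive sites whose $F_1$ terms sum to $o(1)$. By Lemma 2, each window is uniformly $o(1)$-close to one of the two canted states. In the right window that state is $\bar u$, because of the constraints.

Let the left window end at $j_-$ and the right window begin at $j_+$. If the left window is close to $\pi-\bar u$, apply $\kappa$ to all sites $j\le j_-$. Then set $\varphi_j=\bar u$ for $j_-<j<j_+$. The result lies in $\mathcal D$.

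The terms containing $a_j$ change by $O(1/N_1)$. Pair terms with both sites $\le j_-$, or both $\ge j_+$, are unchanged. Among the other pairs, at most $2r$ at distance $r$ are now nonzero. Each is $o(1)\,r^{-3}$ if $r\le N_1$, and the longer ones total $O(1/N_1)$. Their new sum is thus $o(1)$. Their old sum was at least

$$
F_1(\varphi_i,\varphi_{i+1})\ge\min_{v,\pm}F_1(\bar u\pm\rho,v)>0 .
$$

For large $N_0$, the energy again drops by a fixed amount.

Fix such an $N_0$. Changing $h$ by less than $\gamma/(6N_0)$ alters each energy drop by less than $\gamma$, and this defines $\mathcal I$. For $h\in\mathcal I$ we have $\min_{\partial\mathcal D}E\ge\min_{\mathcal D}E+\gamma$, so the minimum over $\mathcal D$ is interior. The description of the pattern follows from $2\omega+\rho<\pi/4$. ∎

## IV. Stable and unstable solutions at small spacing

When the tips nearly touch, the whole field axis becomes accessible. Recall that $b_*=1/(3\sqrt3\,\Delta^2)$.

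**Theorem 2.** For every $0<\delta<1$ there is $\Delta_0>0$ such that the following hold for all $\Delta<\Delta_0$ and all $N\ge2$.

(i) If $|b|\le(1-\delta)b_*$, there are at least $(3/2)^{N-2}$ equilibria with positive definite Hessian.

(ii) If $|b|\ge(1+\delta)b_*$, the only equilibria are the $2^N$ parallel states $\varphi_i=\pm\pi/2$. Each is nondegenerate and has as many unstable directions as it has dipoles opposing the field.

We work with $U$. If two neighbors are both near the axis, write their angles as $u$ and $v$ modulo $\pi$. The distance $d$ between their facing tips satisfies

$$
d^2=\big(L-2\cos\tfrac z2\big)^2+8L\cos\tfrac z2\,\sin^2\tfrac x4 . \tag{10}
$$

These tips contribute $-1/d$ if the dipoles point the same way, and $+1/d$ otherwise. We call all other Coulomb terms *regular*, including those of a dipole that stays a fixed angle away from the axis. Their total has gradient entries and absolute Hessian row sums bounded independently of $N$ and of $\Delta\le1$.

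### A. Fields above the threshold

Choose $0<\alpha<\pi/4$ with $(1+\delta)\cos\alpha>1$. Suppose that an equilibrium has a dipole within $\alpha$ of the axis, and take the leftmost one. The only singular torque on it comes from the facing tip of its right neighbor.

That tip lies at a distance $R\ge1+\Delta$ from the hinge, at an angle $\vartheta$ from the rod. With $w=2\sqrt R\,|\sin(\vartheta/2)|$, the torque has magnitude

$$
\frac{R|\sin\vartheta|}{d^3}\le\frac{\sqrt R\,w}{[(R-1)^2+w^2]^{3/2}}\le\frac{2\sqrt R}{3\sqrt3\,(R-1)^2}\le2b_*\sqrt{1+\Delta}.
$$

The field exerts a torque of at least $2(1+\delta)b_*\cos\alpha$. For small $\Delta$ the regular terms cannot make up the difference, so no such dipole exists.

All Coulomb terms are then regular, and torque balance gives $|\cos\varphi_i|\le C/b$. The configuration is thus within $\pi/4$ of a parallel state, which is an equilibrium because $\kappa$ fixes it. On this box the Hessian is $\operatorname{diag}(2b\sin\varphi_i)$ plus a bounded matrix. Its average along any segment is invertible, so the two equilibria coincide. The signs of the diagonal entries give the number of unstable directions. This proves (ii).

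### B. Locked pairs at intermediate fields

Let $b_0\le b\le(1-\delta)b_*$, where $b_0$ is a large constant. Choose a pattern of transverse dipoles and head-to-tail pairs, with no two pairs adjacent. Each pair may point either way, the two choices being related by $\kappa$.

The singular and field terms of a right-pointing pair are $Y=-1/d-2b(\sin u+\sin v)$. Put $x=\Delta X$, $z=\sqrt\Delta\,Z$ and $\beta=2b\Delta^2$. By Eq. (10),

$$
\Delta\cdot Y=-\big[(1+Z^2/4)^2+X^2\big]^{-1/2}-\beta X+o(1)
$$

as $\Delta\to0$, in $C^2$ on compact sets. The function $X(1+X^2)^{-3/2}$ increases from $0$ to $2/(3\sqrt3)$ on $[0,1/\sqrt2]$. The limit therefore has a minimum on $Z=0$, nondegenerate uniformly for $0\le\beta\le2(1-\delta)/(3\sqrt3)$.

Confine each pair to a small disc of fixed radius around this minimum in the $(X,Z)$ plane. Confine the other dipoles to $|\varphi_i-\pi/2|\le\pi/4$. On the boundary of a disc, the outward derivative of $\Delta\cdot Y$ exceeds a positive constant, while the regular terms contribute $O(\Delta^{3/2})$. At the ends of a transverse interval, the restoring torque $\sqrt2\,b$ exceeds the regular torques. The minimum of $U$ over this product is therefore interior.

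In the original angles, the Hessian of each $Y$ is at least $c\Delta^{-2}$, and each transverse dipole has stiffness at least $\sqrt2\,b_0$. These dominate the regular terms, so the full Hessian is positive definite.

The number of patterns satisfies $\mathcal N_N=\mathcal N_{N-1}+2\mathcal N_{N-3}$, with values $3,5,7$ for $N=2,3,4$. By induction it is at least $(3/2)^{N-2}$.

### C. Vortex-like walls at weak fields

For $0\le b\le b_0$ the field term is also regular. Divide the chain into domains of lengths $n_p\in\{2,3,4,5\}$ with alternating directions. In domain $p$, write the angles modulo $\pi$ as

$$
u_i=(-1)^{i+p}\big(\Delta^{2/3}Z_p+\Delta^{7/6}X_i\big),\qquad\sum_{i\in p}X_i=0 .
$$

At each wall, the two like charges are then displaced to opposite sides of the axis. Restrict the variables to $1/50\le Z_p\le2$ and $\sum_{i\in p}X_i^2\le1$. If there is only one domain, use $|Z_1|\le2$ instead.

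Expanding Eq. (10) shows that $\Delta^{2/3}U$ equals a constant plus

$$
U_0=\sum_p\Big[(n_p-1)Z_p^2+\frac12\sum_{i,i+1\in p}(X_i-X_{i+1})^2\Big]+\sum_p\frac1{|Z_p+Z_{p+1}|} \tag{11}
$$

plus a remainder. Each singular term converges in $C^2$ and involves at most two domains. The gradient entries and Hessian row sums of the remainder therefore tend to zero uniformly in $N$.

On this region $U_0$ is uniformly convex, and its outward derivatives are uniformly positive. This is clear for the $X$ variables and for a single domain. Otherwise, $\partial U_0/\partial Z_p\ge4-\frac12$ at $Z_p=2$, and $\partial U_0/\partial Z_p\le0.16-(2.02)^{-2}<0$ at $Z_p=1/50$. For small $\Delta$, $U$ thus has an interior minimum with positive definite Hessian.

The number of patterns is $2,2,4,6,8$ for $N=2,\dots,6$, and satisfies $\mathcal N_N=\sum_{n=2}^5\mathcal N_{N-n}$ thereafter. Since $\sum_{n=2}^5(2/3)^n>1$, it is at least $(3/2)^{N-2}$. This completes the proof of Theorem 2. ∎

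If the gap is allowed to depend on $N$, the count improves. Take any domain lengths $n_p\ge2$ and either sign of each $Z_p+Z_{p+1}$. In each such sector $U_0$ has positive definite Hessian, and it diverges at the boundary and at infinity. Its minimum persists for small $\Delta$ by the implicit function theorem. These states have generating function $[1-2y^2/(1-y)]^{-1}$, so there are at least $[2^N+2(-1)^N]/3$ linearly stable states at zero field. For $N=8$ this gives $86$.

## V. Conclusions

We have shown that the domain walls seen in short dipolar chains [5] belong to exponentially large families of stable states. At every spacing, transverse walls can be placed independently along an open chain in a suitable interval of fields, with barriers that do not decrease with its length. The result includes point dipoles, so pinning requires neither finite magnets nor on-site anisotropy.

At small gaps, exponential multistability extends from zero field to $b_*=a^2/(3\sqrt3\,\Delta^2)$, and beyond that field all stable and unstable solutions are classified. The threshold has the scaling estimated for the switching field in Ref. [4], now with an exact leading constant and uniformly in $N$.

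The counts are lower bounds, and we have not evaluated $\ell$, $\gamma$, $\Delta_0$ or the width of $\mathcal I$. Theorem 1 establishes stability through energy barriers and does not exclude a degenerate Hessian caused by the end zones. The isolated wall of Lemma 3 and all the states of Theorem 2 are nondegenerate. The exact growth rate, and the full range of fields with exponential multistability at a general spacing, remain open.
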